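\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{microtype}

\title{Boosting for Knapsack Secretary: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OPT}{v(\mathsf{OPT})}
\newcommand{\ALGa}{\mathsf{ALG}_\alpha}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\maketitle

\begin{abstract}
In the $1$-$2$-knapsack secretary problem, items of size $1$ or $2$ arrive in
random order and are packed online into a knapsack of capacity $2$. Abels,
Ladewig, Schewior, and Stinzend\"orfer (2022) proposed to multiply the profits of
size-$1$ items by a factor $\alpha$ and then to run a single-threshold rule. They
proved that this is $1/e$-competitive precisely when a $1/e$ fraction of the
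items is sampled and $1.400382\ldots\le\alpha\le e/(e-1)$.

We give a short, self-contained proof of both directions of this theorem. Once
the sample is fixed, the items above the threshold arrive in uniformly random
order, and all packing probabilities can be read off by symmetry. They are tails
of the logarithmic series, and a monotonicity property of these tails identifies
the worst instance.
\end{abstract}

\section{Introduction}

The secretary problem asks for the best of $n$ items that are shown in random
order, each of which must be taken or passed over on the spot. The optimal rule
observes about $n/e$ items and then takes the first one that beats them all. Its
success probability tends to $1/e$~\cite{Lindley,Dynkin}. In the \emph{knapsack}
secretary problem~\cite{BIKK}, items have profits and sizes, any set that fits
into the knapsack may be taken, and the expected profit is compared with the
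offline optimum.

Abels et al.~\cite{ALSS} showed that the ratio $1/e$ is still attainable if the
capacity is $2$ and all sizes are $1$ or $2$. Their algorithm \emph{boosts} the
profits of size-$1$ items by a factor $\alpha$, and their main theorem determines
exactly which factors and sample lengths work. This note gives a simpler proof of
that theorem.

\subsection{Related Work}

For general sizes, the ratio $1/(10e)$ of Babaioff et al.~\cite{BIKK} has been
raised to $1/8.06$~\cite{KRTV}, $1/6.65$~\cite{AKL}, $1/6.52$~\cite{KK}, and
$1/5.59$~\cite{BCFT}. Balkanski et al.~\cite{BCFT} and Garbea et al.~\cite{GPP}
recently proved that $1/e$ is out of reach in general. The latter also give an
algorithm for sizes $1$ and $B$, which invokes the theorem of Abels et al.\ when
$B=2$.

The only proof of the theorem that we know is the original one. It obtains the
probability that an item is packed first, as an alternating binomial sum, from
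three lemmas of Albers and Ladewig~\cite{AL} on the $k$-secretary problem. A
structural lemma, which rests on three further lemmas about packing orders, then
handles the second packed item. Finally, after a case distinction and Chebyshev's
sum inequality, a two-parameter family of lower bounds on $\alpha$ is reduced to
one parameter and maximized with a table of eight values and a separate tail
estimate.

\subsection{Our Contribution}

Our proof uses no earlier result on secretary problems and has three steps.
First, we condition on the number $K$ of items that beat the sample. Each of
these is packed first with probability $1/K$. If at least two of them have size
$1$, then each one of size $1$ is also packed second with probability $1/K$. This
observation (Lemma~\ref{lem:value}) replaces all the probabilistic lemmas
mentioned above. Second, the resulting probabilities are tails of a series with
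positive terms, and in this form their consecutive ratios visibly increase. Two
numerical comparisons therefore locate the worst case (Lemma~\ref{lem:five}).
Third, when the optimum consists of two items, a single estimate,
Inequality~\eqref{eq:pair}, eliminates the rank of the better one, so that neither
subcases nor Chebyshev's inequality are needed.

The algorithm and the theorem are due to Abels et al.~\cite{ALSS}. We also keep
their split according to the number of items in the optimum, their short argument
for a one-item optimum, and their three extremal instances. The probabilities in
Lemma~\ref{lem:value} are those of~\cite{AL,ALSS} in a different form.
Conditioning on the rank of the best sampled item is a classical device. For the
probability of selecting the best item, it leads to the series in Bruss's
$1/e$-law~\cite{Bruss}.

\section{Preliminaries}

An instance has $n$ items with profits $v_i\ge0$. Each item is \emph{small} (size
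$1$) or \emph{large} (size $2$), and the capacity is $2$. The items arrive in
uniformly random order, and $n$ is known. We write $v(S)$ for the total profit of
a packing $S$ and $\mathsf{OPT}$ for an optimal packing. An algorithm
$\mathsf{ALG}$ is \emph{$(\rho-o(1))$-competitive} if
$\E[v(\mathsf{ALG})]\ge(\rho-o(1))\cdot\OPT$ on all instances. Every $o(1)$ term
refers to $n\to\infty$ and is uniform over instances with $n$ items.

\begin{definition}[Boosting algorithm~\cite{ALSS}]
Fix constants $c\in(0,1)$ and $\alpha\ge1$. The \emph{boosted profit} of item $i$
is $w_i=\alpha v_i$ if $i$ is small and $w_i=v_i$ if $i$ is large. Algorithm
$\ALGa$ rejects the first $\lfloor cn\rfloor$ items, which form the
\emph{sample}. An item whose boosted profit exceeds all those in the sample is a
\emph{candidate}. Each candidate is packed on arrival if it still fits, and all
other items are rejected.
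\end{definition}

As usual, we assume that there are no ties, and we number the items by
\emph{boosted} profit, so that $w_1>\dots>w_n$. If there are at least two small
items, $j<k$ denote the two most profitable ones.

\section{Analyzing Boosting for 1-2-Knapsack}

Let $q:=1-c$. The analysis is expressed in terms of the decreasing sequence
\begin{equation}\label{eq:p}
p_i:=c\sum_{m\ge i}\frac{q^m}{m}\qquad(i\ge1),
\end{equation}
which satisfies $p_1=c\ln(1/c)$ and $p_{i+1}=p_i-cq^i/i$.

\subsection{Structural Lemma}

We first determine the expected profit of the algorithm.

\begin{lemma}\label{lem:value}
On every instance, $\E[v(\ALGa)]=V\pm o(1)\cdot\OPT$, where
\begin{equation}\label{eq:V}
V:=\sum_{i=1}^n p_i\,v_i+\sum_{i\text{ small}}p_{\max\{i,k\}}\,v_i
\end{equation}
and the second sum is omitted if there are fewer than two small items.
\end{lemma}

\begin{proof}
Condition on the sample, and let $K+1$ be its best item. The candidates are then
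$1,\dots,K$, and they arrive in uniformly random order. The earliest one is always
packed, so each candidate is packed first with probability $1/K$. Let $s$ be the
number of small candidates. A second item is packed exactly when $s\ge2$ and the
earliest candidate is small. If $s\ge2$, this has probability $s/K$, so by
symmetry each small candidate is packed second with probability $1/K$. A small
item $i$ is one of at least two small candidates if and only if
$K\ge\max\{i,k\}$. Averaging over the sample, we see that $\E[v(\ALGa)]$ is
exactly the expression~\eqref{eq:V} with each $p_i$ replaced by
\[
\tilde p_i:=\sum_{m\ge i}\frac{\Pr[K=m]}{m}\,.
\]

It remains to let $n\to\infty$. We have $K\ge m$ if and only if items
$1,\dots,m$ all miss the sample, and for fixed $m$ the probability of this tends
to $q^m$. Hence $\Pr[K=m]\to cq^m$ for all $m\ge0$. As the limits sum to $1$,
dominated convergence gives
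\[
\delta_n:=\sum_{m\ge0}\bigl|\Pr[K=m]-cq^m\bigr|
=2\sum_{m\ge0}\bigl(cq^m-\Pr[K=m]\bigr)^+\to0\,,
\]
and $\delta_n$ does not depend on the instance. The $m$-th term occurs in $m$ of
the differences $\tilde p_i-p_i$, each time divided by $m$, so
$\sum_i|\tilde p_i-p_i|\le\delta_n$. In~\eqref{eq:V}, the coefficient of each
$p_i$ is a sum of at most three profits. The error is thus at most
$3\delta_n\cdot\OPT$.
\end{proof}

\subsection{The Worst Rank}

In this subsection, $c=1/e$. Then $p_1=1/e$ and $p_2=1/e^2$, and the recursion
continues with
\[
p_3\approx0.061837,\qquad p_4\approx0.030864,\qquad
p_5\approx0.016180,\qquad p_6\approx0.008755.
\]
The smallest admissible boosting factor will be
\[
\alpha^*:=\frac{p_1-3p_5}{p_2+p_3+p_4}\approx1.400382\,,
\]
which is the constant called $\theta_{1,5}$ in~\cite{ALSS}. The next lemma
explains the role of the index $5$.

\begin{lemma}\label{lem:five}
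For all $\alpha\ge\alpha^*$ and $r\ge2$, we have
$F_r:=3p_r+\alpha\sum_{i=2}^{r-1}p_i\ge p_1$.
\end{lemma}

\begin{proof}
It suffices to consider $\alpha=\alpha^*$, for which $F_5=p_1$. The difference
$F_{r+1}-F_r=3p_{r+1}-(3-\alpha^*)p_r$ has the sign of
$p_{r+1}/p_r-(1-\alpha^*/3)$. The ratio $p_{r+1}/p_r$ increases with $r$ because,
by~\eqref{eq:p},
\[
\frac{1}{1-p_{r+1}/p_r}=\frac{p_r}{cq^r/r}=\sum_{\ell\ge0}\frac{r}{r+\ell}\,q^\ell
\]
increases term by term. Since
\[
p_5/p_4\approx0.524\;<\;1-\alpha^*/3\approx0.533\;<\;p_6/p_5\approx0.541\,,
\]
the sequence $F_r$ decreases up to $r=5$ and increases from there on.
\end{proof}

\subsection{The Range of Optimal Boosting Factors}

We can now prove the theorem.

\begin{theorem}[{Abels et al.~\cite[Theorem~1]{ALSS}}]\label{thm:main}
Algorithm $\ALGa$ is $(1/e-o(1))$-competitive for $1$-$2$-knapsack if and only if
$c=1/e$ and $\alpha^*\le\alpha\le e/(e-1)$.
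\end{theorem}

\begin{proof}[Proof (Sufficiency)]
By Lemma~\ref{lem:value}, we have to show that $V\ge p_1\cdot\OPT$.

Suppose first that $\{j,k\}$ is an optimal packing. Item $j$ is the only small
item among $1,\dots,k-1$. Using $w_1\ge\alpha v_j$, $w_i\ge\alpha v_k$ for $i<k$,
and $p_j\le p_1$, we get
\begin{equation}\label{eq:pair}
\sum_{i=1}^{k-1}p_iv_i
=\sum_{i=1}^{k-1}p_iw_i-(\alpha-1)p_jv_j
\;\ge\;p_1v_j+\alpha v_k\sum_{i=2}^{k-1}p_i\,.
\end{equation}
In addition to these terms, $V$ contains $p_kv_k+p_k(v_j+v_k)\ge3p_kv_k$. Hence
$V\ge p_1v_j+F_kv_k\ge p_1(v_j+v_k)$ by Lemma~\ref{lem:five}.

Otherwise, $\OPT=v_z$ for a single item $z$. If $v_1\ge v_z$, the term $p_1v_1$
suffices. If $v_1<v_z$, then $z\ge2$, and so $w_1>w_2\ge v_z$. Thus item $1$ is
small and $v_1>v_z/\alpha$. Item $2$ is large, as otherwise $\{1,2\}$ would be a
packing of profit more than $2v_z/\alpha>v_z$. Therefore
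\[
V\ge p_1v_1+p_2v_2\ge\Bigl(\frac1\alpha+\frac1e\Bigr)p_1v_z\ge p_1v_z\,,
\]
where the last step uses $\alpha\le e/(e-1)$.
\end{proof}

\begin{proof}[Proof (Necessity)]
Consider the following three instances. The leading items have the sizes shown
and boosted profit $\alpha$, and all remaining items are large and have profit
$0$. To remove ties, add $1/(in)$ to $w_i$ for every $i$. This yields the listed
order and changes $V$ and $\OPT$ by only $o(1)$, which we omit from the table.
\begin{center}
\begin{tabular}{lll}
\toprule
Leading items & $V$ & $\OPT$\\
\midrule
large & $\alpha p_1$ & $\alpha$\\
small, large & $p_1+\alpha p_2$ & $\alpha$\\
small, large, large, large, small & $p_1+\alpha(p_2+p_3+p_4)+3p_5$ & $\max\{2,\alpha\}$\\
\bottomrule
\end{tabular}
\end{center}
If $\ALGa$ is $(1/e-o(1))$-competitive, Lemma~\ref{lem:value} implies
$V\ge\OPT/e$ in each row. The first row gives $c\ln(1/c)\ge1/e$, which holds only
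for $c=1/e$. With this value of $c$, the second row gives $1/\alpha+1/e\ge1$, that
is, $\alpha\le e/(e-1)$. The third gives $\alpha(p_2+p_3+p_4)+3p_5\ge p_1$, that
is, $\alpha\ge\alpha^*$.
\end{proof}

\section{Conclusion}

The whole analysis depends on the sample only through the number $K$ of
candidates, which makes it easy to adapt. For instance, draw the sample length
from the binomial distribution with parameters $n$ and $c=1/e$, as happens with
independent uniform arrival times~\cite{Bruss}, and let every item be a candidate
if the sample is empty. Then $K$ is distributed as $\min\{G,n\}$ with
$\Pr[G=m]=cq^m$, so $\tilde p_i\ge p_i$ for all $i\le n$. For $\alpha$ in the range
of Theorem~\ref{thm:main}, this variant therefore earns at least $V\ge\OPT/e$ for
every $n$, with no error term.

The symmetry argument also applies to capacity $B$ and sizes $1$ and $B$. There,
each of the $s$ small candidates is packed with probability $\min\{s,B\}/K$, which
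gives the structural lemma of~\cite{ALSS} for all $B$. The ratio $1/e$ itself does
not extend to large $B$~\cite{BCFT,GPP}.

\end{document}
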